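\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Err}{\operatorname{Err}}

\title{Sharp rates for the non-local to local limit in 1d multi-phase elastodynamics, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how fast a non-local viscosity-capillarity model with non-convex energy converges to its local counterpart. For interaction length $\eps$, viscosity $\mu$ and data in $H^3\times H^2$ the error is at most $C\eps^2/(\eps+\mu)$, where $C$ stays bounded as $\mu\to0$. The bound known so far was $C(\mu)\eps^{1/4}$. We also find the rate for data in $H^{s+1}\times H^s$, $0<s\le4$, with a growth condition on the energy when $s\le3/2$ and $\mu<\eps$. All these rates are shown to be optimal. The upper bounds rest on a relative entropy that contains the non-convex energy only through high frequencies and is corrected by a virial term.
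\end{abstract}

\section{Introduction}

We compare two regularized models for the shearing motion of an elastic bar with several phases. The stored energy of such a bar is not convex, and the first order equations change type. One therefore adds viscosity and capillarity. Capillarity can be described locally, by strain gradients, or non-locally, by a convolution \cite{Roh05}. Giesselmann \cite{Gie} proved that the non-local solutions converge to the local ones as the interaction length vanishes. He modified the relative entropy method of Dafermos and DiPerna \cite{Daf79,Dip79} so that viscosity absorbs the non-convex terms, and he pointed out that this argument does not reach the inviscid limit. We will identify the exact dependence of the error on the interaction length, the viscosity and the regularity of the data.

Both models are posed on $(0,T)\times S^1$, $S^1=\R/\mathbb Z$, with the same initial data $U_0=(u_0,v_0)$ of vanishing mean. The local model for $U=(u,v)$ is
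\begin{equation}\label{loc}
u_t-v_x=0,\qquad v_t-W'(u)_x=\mu v_{xx}-\gamma u_{xxx},
\end{equation}
with $\gamma>0$ and $\mu\ge0$. The non-local model for $U^\eps=(u^\eps,v^\eps)$ is
\begin{equation}\label{non}
u^\eps_t-v^\eps_x=0,\qquad v^\eps_t-W'(u^\eps)_x=\mu v^\eps_{xx}-L_\eps[u^\eps]_x,
\end{equation}
where $L_\eps[u]=\eps^{-2}(\phi_\eps*u-u)$ and $\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$. As in \cite{Gie} we assume
\begin{equation}\label{W}
W\in C^3(\R,[0,\infty)),\qquad W''\ge-\bar W\quad\text{for some }\bar W>0.
\end{equation}
Of the kernel we only require
\[
\phi\in L^1(\R)\text{ even},\quad \phi\ge0,\quad \int\phi=1,\quad \int x^2\phi=2\gamma,\quad\int x^4\phi<\infty .
\]
This admits the mollifiers of \cite{Gie} and the exponential kernel, which gives the lower order model of \cite{EVR13,Gie14}.

Let $\|\cdot\|$ be the norm of $L^2(S^1)$ and put
\[
\Err:=\sup_{0\le t\le T}\big(\|u^\eps-u\|+\|v^\eps-v\|\big).
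\]
For $U_0\in H^3\times H^2$ and fixed $\mu>0$, \cite[Theorem 3.5]{Gie} gives $\Err\le C\eps^{1/4}$. Theorem \ref{thm} below gives, under the same hypotheses,
\begin{equation}\label{headline}
\Err\le C\,\frac{\eps^2}{\eps+\mu},
\end{equation}
with one constant for all $\mu$ in a bounded interval $[0,\bar\mu]$. More generally, for data in $H^{s+1}\times H^s$ the rate is
\begin{equation}\label{rate}
R_s=R_s(\eps,\mu):=\begin{cases}\eps^s(\eps+\mu)^{-s/2},&0<s\le2,\\ \eps^2(\eps+\mu)^{-(4-s)/2},&2\le s\le4.\end{cases}
\end{equation}
It is of order $\eps^{\min\{s,2\}}$ for fixed $\mu>0$ and of order $\eps^{s/2}$ for $\mu\le\eps$. For $s>2$ we take $W\in C^5$. If $s\le3/2$ and $\mu<\eps$ we need a growth condition, which the quartic double well satisfies. Theorem \ref{opt} gives the matching lower bound for every $W\in C^4$ obeying \eqref{W}.

The analogous limit for the Navier--Stokes--Korteweg system was studied by Charve and Haspot \cite{CH11} and Charve \cite{Cha14}. For large data, fixed positive viscosity and short times, \cite{Cha14} obtains rates up to first order in $\eps$, in Besov norms with a corresponding loss of derivatives. Relative energy proofs for lower order approximations of that system are given in \cite{GLT17,CRW25}. See also \cite{AH23} for rates in the Cahn--Hilliard equation and \cite{EEE19} for a comparison of non-local wave equations. To our knowledge the bound of \cite{Gie} for \eqref{loc}, \eqref{non} has not been improved, and none of these works determines the sharp joint dependence on $\eps$ and $\mu$.

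The main difficulty is uniformity in $\mu$. When $\mu\ll\eps$, viscosity cannot absorb the nonlinear stress, and the energy does not bound $u^\eps$ pointwise. We compare $U^\eps$ with a Fourier truncation of $U$, in the spirit of Bona and Smith \cite{BS75}, and keep $W$ in the relative entropy only for the high frequencies of the difference. Large stresses are controlled by testing with a primitive of these high frequencies. This is a relative version of the classical pressure estimate for compressible flow \cite{Lio98}.

Section \ref{sec:energy} fixes notation and records the energy bounds. Section \ref{sec:wp} contains well-posedness results with constants independent of $\mu$. The upper and lower bounds are proved in Section \ref{sec:limit}.

\subsection{Energy estimates}\label{sec:energy}

Integrals without limits are over $S^1$. We write $\hat f(k)=\int fe^{-ikx}$ for $k\in2\pi\mathbb Z$, and $\|f\|_{H^\sigma}^2=\sum_k\max\{1,|k|\}^{2\sigma}|\hat f(k)|^2$. A subscript $m$ indicates vanishing mean, and $X^s:=H^{s+1}_m\times H^s_m$. The projection onto the modes $|k|\le N$ is $P_N$, and $Q_N:=I-P_N$. Norms such as $L^\infty X^s$ refer to the time interval $(0,T)$. For $\Phi=W$ or $W'$ we put $\Phi(a|b):=\Phi(a)-\Phi(b)-\Phi'(b)(a-b)$. The operator $-L_\eps$ has the symbol
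\[
m_\eps(k)=\frac1{\eps^2}\int_\R\phi(y)\big(1-\cos(\eps ky)\big)\,\mathrm dy\in[0,\gamma k^2],
\]
and we set $\|f\|_\eps^2:=-\int fL_\eps[f]=\sum_km_\eps(k)|\hat f(k)|^2$.

Throughout, $T,\gamma,\bar\mu,M,s,W,\phi$ are fixed, and
\[
0\le\mu\le\bar\mu,\qquad 0<\eps\le\eps_0\le1,\qquad\|U_0\|_{X^0}\le M .
\]
The positive constants $c,C,\eps_0$ depend only on the fixed quantities. In particular, they do not depend on $\eps$ or $\mu$.

A \emph{solution} of \eqref{loc} is a distributional solution in $C^0([0,T],X^0)$. A \emph{solution} of \eqref{non} is a distributional solution with
\[
u^\eps\in L^\infty H^1_m,\qquad v^\eps\in L^\infty L^2_m\cap L^2H^1_m .
\]
Then $u^\eps_t\in L^2L^2$ and $v^\eps_t\in L^2H^{-1}$. Hence $u^\eps$ is continuous, $v^\eps\in C^0L^2$, and the second equation may be tested with functions in $L^2H^1$. The strong solutions of \cite{Gie} belong to these classes.

\begin{lemma}[Energy bounds]\label{lem:en}
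Solutions satisfy $\|u\|_{H^1}+\|v\|\le C$ and $\|u^\eps\|_\eps+\|v^\eps\|\le C$ for all times.
\end{lemma}

\begin{proof}
Testing \eqref{non} with $v^\eps$ gives
\begin{equation}\label{energy}
\ddt\Big(\int W(u^\eps)+\tfrac12\|v^\eps\|^2+\tfrac12\|u^\eps\|_\eps^2\Big)=-\mu\|v^\eps_x\|^2 .
\end{equation}
For \eqref{loc} we have
\[
\ddt\Big(\int W(P_nu)+\tfrac12\|P_nv\|^2+\tfrac\gamma2\|P_nu_x\|^2\Big)\le\int\big(W'(u)-W'(P_nu)\big)_xP_nv,
\]
and the right hand side tends to zero boundedly as $n\to\infty$. Both initial energies are at most $C$, and $W\ge0$.
\end{proof}

\section{Well-posedness and properties of the non-local energy}\label{sec:wp}

\subsection{The non-local energy}

The norm $\|\cdot\|_\eps$ behaves like the $H^1$ norm below the frequency $1/\eps$ and like $\eps^{-1}\|\cdot\|$ above it, as was exploited in \cite{CH11,Cha14}.

\begin{lemma}[Bounds for the symbol]\label{lem:sym}
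Let $A\ge1$. With constants that may depend on $A$,
\begin{equation}\label{sym}
m_\eps(k)\ge c\min\{k^2,\eps^{-2}\},\qquad c\,\eps^2k^4\mathbf 1_{\{\eps|k|\le A\}}\le\gamma k^2-m_\eps(k)\le C\eps^2k^4 .
\end{equation}
For $f$ of vanishing mean and $1\le J\le A/\eps$,
\begin{align}
\|f\|+\|P_Jf\|_{H^1}+J\|Q_Jf\|&\le C\|f\|_\eps,\label{split}\\
\bar W\|f\|^2&\le\tfrac12\|f\|_\eps^2+C\|f\|_{H^{-1}}^2,\label{garding}\\
\|f_x\|&\le C\big(\|f\|_\eps+\eps\|f_x\|_\eps\big).\label{grad}
\end{align}
\end{lemma}

\begin{proof}
The function $\xi\mapsto\int_\R\phi(y)(1-\cos\xi y)\,\mathrm dy$ is continuous and positive for $\xi\ne0$. It is asymptotic to $\gamma\xi^2$ at $0$ and tends to $1$ at infinity. This gives the first bound in \eqref{sym}. The second follows in the same way, because $\theta^2/2-1+\cos\theta$ is positive for $\theta\neq0$, is at most $\theta^4/24$, and is asymptotic to $\theta^4/24$ at $0$. The other estimates follow mode by mode from the first bound. For \eqref{garding}, choose $k_0$ with $ck_0^2\ge2\bar W$ and take $\eps_0\le1/k_0$.
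\end{proof}

\subsection{Well-posedness}

\begin{lemma}[Well-posedness of \eqref{loc}]\label{lem:loc}
Problem \eqref{loc} has a unique solution. It depends on $U_0\in X^0$ in a locally Lipschitz way in $L^\infty X^0$, uniformly in $\mu$. Let $0\le s\le4$, $\|U_0\|_{X^s}\le M$, and $W\in C^5$ if $s>2$. Then $g:=W'(u)$ and $U$ satisfy
\begin{equation}\label{reg}
\|U\|_{L^\infty X^s}+\sqrt\mu\,\|u\|_{L^2H^{s+2}}+\|g\|_{L^\infty H^s}+\|g_t\|_{L^\infty H^{s-1}}\le C .
\end{equation}
If $s\le1$, then also $\|g\|_{L^\infty H^{s+1}}\le C$.
\end{lemma}

\begin{proof}
Step 1: The linear problem. If $W'$ is omitted, $\xi=(i\sqrt\gamma\,k\hat u,\hat v)$ solves
\[
\xi'=k^2\begin{pmatrix}0&-\sqrt\gamma\\ \sqrt\gamma&-\mu\end{pmatrix}\xi .
\]
For small $\theta=\theta(\gamma,\bar\mu)>0$, the form $|\xi|^2-\theta\mu\operatorname{Re}(\xi_1\bar\xi_2)$ is comparable to $|\xi|^2$. Its derivative is
\[
-2\mu k^2|\xi_2|^2-\theta\mu k^2\big(\sqrt\gamma|\xi_1|^2-\sqrt\gamma|\xi_2|^2-\mu\operatorname{Re}(\xi_1\bar\xi_2)\big)\le-c\mu k^2|\xi|^2 .
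\]
Hence $|\xi(t)|\le Ce^{-c\mu k^2t}|\xi(0)|$. By Duhamel's formula and Minkowski's inequality, a solution $V$ of the linear system with forcing $F$ satisfies
\begin{equation}\label{lin}
\|V\|_{L^\infty X^s}+\sqrt\mu\,\|V\|_{L^2X^{s+1}}\le C\big(\|V(0)\|_{X^s}+\|F\|_{L^1X^s}\big).
\end{equation}
The same holds on every shorter time interval.

Step 2: Existence. The map $u\mapsto W'(u)$ is Lipschitz on bounded subsets of $H^1$. Thus \eqref{lin} with $s=0$, the contraction principle and Lemma \ref{lem:en} give global existence, uniqueness and Lipschitz dependence.

Step 3: Regularity. Put $j=1$ if $s\le2$ and $j=3$ otherwise. Then $W'(u)$ and $W''(u)$ are continuous in time and bounded by $C$ in $H^j$. For $j=1$ this is Step 2, and for $j=3$ it follows from the case $s=2$, which is treated first. Multiplication by an $H^j$ function is bounded on $H^\sigma$ for $|\sigma|\le j$, by the algebra property, duality and interpolation. Approximating $u$ by $P_nu$ shows that $g_t=W''(u)v_x$ in $H^{-1}$, and multiplication by $W''(u)$ is bounded on $H^{s-1}$.

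Let $G$ have vanishing mean and solve $-\gamma G_{xx}=g-\int g$. Then $G$ is bounded in $H^{j+2}\subset H^{s+1}$, and $V=(u+G,v)$ solves the linear system of Step 1 with forcing $(G_t,0)$. This forcing is the image of $V$ under a time dependent linear operator which is uniformly bounded on both $X^0$ and $X^s$. The resulting linear equation has a solution in $C^0X^s$, which equals $V$ by uniqueness in $C^0X^0$. By \eqref{lin} and Gronwall's lemma,
\[
\|V\|_{L^\infty X^s}+\sqrt\mu\,\|V\|_{L^2X^{s+1}}\le C .
\]
This bounds $U$ in $X^s$ and $g_t$ in $H^{s-1}$. It follows that $g_x=W''(u)u_x$ is bounded in $H^{\min\{s,j\}}$, which gives both claims on $g$. Finally, $G$ is then bounded in $H^{s+2}$, and this gives the bound for $\sqrt\mu\,u$.
\end{proof}

Part (a) of the next lemma uses the effective velocity $v-\mu u_x$. This classical device goes back to Kanel' \cite{Kan68} and also underlies \cite[Lemma 2.4]{Gie}.

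\begin{lemma}[Well-posedness of \eqref{non}]\label{lem:non}
\leavevmode
\begin{itemize}
\item[(a)] If $\mu>0$, then \eqref{non} has a unique solution, and $\|u^\eps\|_{L^\infty L^\infty}^2\le C(1+\eps/\mu)$.
\item[(b)] If $W\in C^4$ and $\|U_0\|_{X^2}\le M/\eps$, then \eqref{non} has a unique solution for every $\mu\in[0,\bar\mu]$. It lies in $L^\infty(H^2\times H^2)$, and $\|u^\eps\|_{L^\infty H^1}\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $(u,v)$ denotes the Galerkin approximation in which $W'(u)$ and $U_0$ are replaced by $P_nW'(u)$ and $P_nU_0$. It satisfies \eqref{energy}, so it is global and $\|u\|_\eps+\|v\|\le C$. In both parts we bound $u$ in $L^\infty H^1$ and $v$ in $L^2H^1$ independently of $n$. Since $u_t=v_x$, a subsequence of the functions $u$ then converges uniformly, and the limit is a solution with the same bounds.

(a) The bound for $v$ follows from \eqref{energy}. Since $(v-\mu u_x)_t=(P_nW'(u)-L_\eps[u])_x$,
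\[
\ddt\Big(\tfrac12\|v-\mu u_x\|^2+\int W(u)+\tfrac12\|u\|_\eps^2\Big)=-\mu\int W''(u)u_x^2-\mu\|u_x\|_\eps^2\le C\mu\|u\|^2\le C,
\]
by \eqref{garding} with $f=u_x$. Thus $\|u_x\|\le C/\mu$. By \eqref{split}, $\|P_{1/\eps}u\|_{L^\infty}\le C$ and
\[
\|Q_{1/\eps}u\|_{L^\infty}^2\le2\|Q_{1/\eps}u\|\,\|u_x\|\le C\eps/\mu .
\]
The difference $(w,z)$ of two solutions satisfies $\frac12\ddt(\|z\|^2+\|w\|_\eps^2)+\mu\|z_x\|^2\le C'\|w\|\|z_x\|$, with $C'$ depending on the solutions. Uniqueness follows by Gronwall's lemma.

(b) Let $D^2=1+\|v_{xx}\|^2+\|u_{xx}\|_\eps^2$, so that $D(0)\le C/\eps$. Consider the maximal time interval on which $D\le\eps^{-2}$. There $\|u_x\|_\eps^2\le\|u\|_\eps\|u_{xx}\|_\eps\le CD$, and \eqref{grad} and interpolation give
\[
\|u_x\|\le C,\qquad\|u_{xx}\|\le CD^{1/2},\qquad\|u_x\|_{L^\infty}\le CD^{1/4},\qquad\|v_x\|_{L^\infty}\le CD^{3/4}.
\]
In particular $|u|\le C$. Differentiating the equations twice, we obtain
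\begin{multline*}
\frac12\ddt\Big(D^2+\int W''(u)u_{xx}^2\Big)+\mu\|v_{xxx}\|^2\\
=\frac12\int W'''(u)v_xu_{xx}^2+\int\big(W''''(u)u_x^3+2W'''(u)u_xu_{xx}\big)v_{xx}\le CD^{7/4}.
\end{multline*}
As $|\int W''(u)u_{xx}^2|\le CD$, Gronwall's lemma yields $D\le CD(0)\le C/\eps$. For small $\eps_0$ this is less than $\eps^{-2}$, so the bounds hold on $[0,T]$.

Let $(u_2,v_2)$ be the solution so obtained, $(u_1,v_1)$ any solution with the same data, and $(w,z)=(u_1-u_2,v_1-v_2)$. Then $v_{2,x}$ is bounded and
\[
\ddt\Big(\tfrac12\|z\|^2+\tfrac12\|w\|_\eps^2+\int W(u_1|u_2)\Big)\le\int v_{2,x}W'(u_1|u_2)\le C'\|w\|^2 .
\]
After adding $C\|w\|_{H^{-1}}^2$, the bracket controls $\|z\|^2+\|w\|^2_\eps$, by \eqref{W} and \eqref{garding}. The derivative of the added term is at most $C\|w\|\|z\|$. Gronwall's lemma gives $w=z=0$.
\end{proof}

\section{The non-local to local limit}\label{sec:limit}

Let $U$ and $U^\eps$ be solutions of \eqref{loc} and \eqref{non}, and let $1\le N\le\sqrt{1+\bar\mu}/\eps$. Constants will not depend on $N$. We put
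\[
(\tilde u,\tilde v):=P_NU,\qquad w:=u^\eps-\tilde u,\qquad z:=v^\eps-\tilde v,\qquad E^2:=\|w\|_\eps^2+\|z\|^2 .
\]
Lemma \ref{lem:en} gives $E\le C$ and
\[
\Lambda:=1+\|\tilde v_x\|_{L^\infty L^\infty}\le CN^{3/2}.
\]
We split $w$ at a second frequency $J:=J_0\sqrt\Lambda$, where the constant $J_0\ge1$ is fixed below. Since $J\le CJ_0\eps^{-3/4}$, we have $J\le1/\eps$ for small $\eps_0$. Define
\[
h:=Q_Jw,\qquad b:=u^\eps-h=\tilde u+P_Jw,
\]
and let $y$ be the primitive of $h$ with vanishing mean. By \eqref{split},
\begin{equation}\label{hb}
\|y\|\le\|h\|\le CJ^{-1}E,\qquad\|b\|_{H^1}\le C,\qquad\|b-u\|_{H^1}\le CE+\|Q_Nu\|_{H^1},
\end{equation}
with $C$ independent of $J_0$. Our relative entropy is
\begin{equation}\label{eta}
\eta:=\frac12E^2+\int W(u^\eps|b)+\int yz .
\end{equation}
Because $W(u^\eps|b)\ge-\frac12\bar Wh^2$, \eqref{hb} allows us to fix $J_0$ such that
\begin{equation}\label{coer}
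\eta\ge\tfrac14E^2 .
\end{equation}
With $g=W'(u)$ and
\[
a:=W'(u^\eps)-W'(b),\quad f:=W'(b)-W'(u),\quad r:=\gamma\tilde u_{xx}-L_\eps[\tilde u],\quad\rho:=Q_Ng+r,
\]
the equations for the difference read
\begin{equation}\label{diff}
w_t=z_x,\qquad z_t=\big(a+f-L_\eps[w]+\mu z_x+\rho\big)_x .
\end{equation}

\begin{lemma}[Relative entropy rate]\label{lem:rate}
For almost every $t$,
\begin{multline}\label{id}
\ddt\eta+\mu\|z_x\|^2+\int ah=\int\tilde v_xW'(u^\eps|b)-\int W''(b)h\,P_Jz_x+\int(f_xz-fh)\\
+\|Q_Jz\|^2-\|h\|_\eps^2-\mu\int hz_x-\int\rho\,(z_x+h).
\end{multline}
\end{lemma}

\begin{proof}
We use \eqref{diff} and the identities $u^\eps_t=\tilde v_x+z_x$, $b_t=\tilde v_x+P_Jz_x$ and $y_t=Q_Jz$. They give
\begin{align*}
\ddt\frac12E^2&=-\int(a+f+\mu z_x+\rho)z_x,\\
\ddt\int W(u^\eps|b)&=\int au^\eps_t-\int W''(b)hb_t=\int az_x+\int\tilde v_xW'(u^\eps|b)-\int W''(b)h\,P_Jz_x,\\
\ddt\int yz&=\|Q_Jz\|^2-\|h\|_\eps^2-\int h\,(a+f+\mu z_x+\rho).
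\end{align*}
The sum of these equations is \eqref{id}.
\end{proof}

The term $\int ah$ on the left of \eqref{id} comes from the last summand in \eqref{eta}. It will absorb the contribution of large strains. To measure moderate strains we use the non-decreasing function
\[
\Theta(\lambda):=\max_{|\xi|\le2\lambda}\frac{1+|W'(\xi)|}{1+\xi^2}\ge1 .
\]

\begin{lemma}[Stability estimate]\label{lem:stab}
Suppose that, for some $C_0$,
\begin{equation}\label{alt}
\|u^\eps\|_{L^\infty L^\infty}\le C_0\qquad\text{or}\qquad\eps^2\Lambda\,\Theta(\Lambda)\le C_0 .
\end{equation}
Then, with $C$ depending also on $C_0$,
\[
E(t)^2+\mu\int_0^t\|z_x\|^2\le C\|Q_NU\|_{L^\infty X^0}^2+C\int_0^tE^2+4\Big|\int_0^t\!\!\int\rho\,(z_x+h)\Big| .
\]
\end{lemma}

\begin{proof}
By \eqref{W}, $a+\bar Wh$ has the sign of $h$. We claim that
\begin{equation}\label{key}
\Lambda\int|W'(u^\eps|b)|\le CE^2+\int(a+\bar Wh)h .
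\end{equation}
Note that $\Lambda\|h\|^2\le CE^2$, by \eqref{hb} and the choice of $J$. In the first case of \eqref{alt} we have $|W'(u^\eps|b)|\le Ch^2$, and \eqref{key} follows.

In the second case put $h_2:=Q_{1/\eps}h$. By \eqref{split} and \eqref{hb}, $\|h_2\|\le C\eps E$, and there is a constant $B\ge1$ with $|b|\le B$ and $|h-h_2|\le B$. We distinguish three sets.
\begin{itemize}
\item Where $|h|\le2B$, we have $|W'(u^\eps|b)|\le Ch^2$. This set contributes at most $CE^2$.
\item Where $2B<|h|\le\Lambda$, we have $|u^\eps|\le2|h|\le2\Lambda$ and $|h|\le2|h_2|$. Hence $|W'(u^\eps|b)|\le C\Theta(\Lambda)h_2^2$. This set contributes at most $C\eps^2\Lambda\Theta(\Lambda)E^2\le CE^2$.
\item Where $|h|>\max\{2B,\Lambda\}$, we have
\[
\Lambda|W'(u^\eps|b)|\le|h|\big(|a+\bar Wh|+C|h|\big)=(a+\bar Wh)h+Ch^2 .
\]
\end{itemize}
This proves \eqref{key}. For the other terms in \eqref{id}, \eqref{hb} gives
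\begin{gather*}
\Big|\int W''(b)h\,P_Jz_x\Big|\le C\|h\|J\|z\|\le CE^2,\qquad\mu\Big|\int hz_x\Big|\le\frac\mu2\|z_x\|^2+CE^2,\\
\Big|\int(f_xz-fh)\Big|\le C\|b-u\|_{H^1}E\le CE^2+C\|Q_Nu\|_{H^1}^2 .
\end{gather*}
Altogether,
\[
\ddt\eta+\frac\mu2\|z_x\|^2\le CE^2+C\|Q_Nu\|_{H^1}^2-\int\rho\,(z_x+h).
\]
At $t=0$ we have $(w,z)=Q_NU_0$ and $|u^\eps|\le C$, so $\eta(0)\le CE(0)^2\le C\|Q_NU_0\|_{X^0}^2$. We integrate in time and use \eqref{coer}.
\end{proof}

It remains to estimate the residual $\rho$. From now on, unless stated otherwise,
\begin{equation}\label{NK}
N:=\frac{\sqrt{\eps+\mu}}{\eps},\qquad K:=\frac1{\sqrt{\eps+\mu}}\le N .
\end{equation}
Then $R_s=N^{-s}$ for $s\le2$, and $R_s=\eps^2K^{4-s}\ge N^{-s}$ for $s\ge2$.

\begin{lemma}[Size of the residual]\label{lem:res}
Let $0<s\le4$, $\|U_0\|_{X^s}\le M$, and $W\in C^5$ if $s>2$. Then
\[
4\Big|\int_0^t\!\!\int\rho\,(z_x+h)\Big|\le\frac12E(t)^2+\mu\int_0^t\|z_x\|^2+C\int_0^tE^2+CR_s^2 .
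\]
\end{lemma}

\begin{proof}
For any function $\varphi$ we have the two bounds
\begin{align}
\Big|\int\varphi\,(z_x+h)\Big|&\le C\|\varphi\|_{H^1}E,\label{b1}\\
\Big|\int\varphi\,(z_x+h)\Big|&\le\frac\mu4\|z_x\|^2+\frac C\mu\|\varphi\|^2+CE^2\qquad(\mu>0).\label{b2}
\end{align}

We first treat $r$. By \eqref{sym}, $|\hat r(k)|\le C\eps^2k^4|\hat u(k)|$ for $|k|\le N$, and $\hat r(k)=0$ otherwise. We use \eqref{reg} in each of the following cases. If $\mu\le\eps$, then
\[
\|r\|_{H^1}\le C\eps^2N^{4-s}\le C\eps^{s/2}\le CR_s,
\]
and we apply \eqref{b1}. If $\mu>\eps$, then $\eps^2N^2\le2\mu$ and $\mu^{-1}\le2K^2$. For $s\le2$ we apply \eqref{b2}, since
\[
\mu^{-1/2}\|r\|_{L^2L^2}\le C\mu^{-1}\eps^2N^{2-s}\le CN^{-s}.
\]
For $s>2$ we apply \eqref{b1} to $P_Kr$ and \eqref{b2} to $Q_Kr$, since
\[
\|P_Kr\|_{H^1}\le C\eps^2K^{4-s},\qquad\mu^{-1/2}\|Q_Kr\|_{L^2L^2}\le C\mu^{-1}\eps^2K^{2-s}\le C\eps^2K^{4-s}.
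\]

We turn to $Q_Ng$. If $s\le1$, Lemma \ref{lem:loc} gives $\|Q_Ng\|_{H^1}\le CN^{-s}$, and \eqref{b1} applies. If $s>1$, it gives $\|Q_Ng\|\le CN^{-s}$ and $\|Q_Ng_t\|\le CN^{1-s}$. Thus $|\int hQ_Ng|\le CN^{-s}E$. Since $z_x=w_t$ and $\|Q_Nw\|\le CN^{-1}E$, an integration by parts in time yields
\[
\Big|\int_0^t\!\!\int z_xQ_Ng\Big|=\Big|\Big[\int wQ_Ng\Big]_0^t-\int_0^t\!\!\int wQ_Ng_t\Big|\le CN^{-s}\Big(E(t)+E(0)+\int_0^tE\Big).
\]
Here $E(0)\le CN^{-s}$. Young's inequality completes the proof.
\end{proof}

\begin{theorem}[Model convergence]\label{thm}
Let $0<s\le4$, and let $W$ satisfy \eqref{W}, with $W\in C^5$ if $s>2$. There are $C,\eps_0>0$, depending only on $T,\gamma,\bar\mu,M,s,W,\phi$, with the following property. Let $\|U_0\|_{X^s}\le M$, $0<\eps\le\eps_0$ and $0\le\mu\le\bar\mu$. If both $s\le3/2$ and $\mu<\eps$, assume in addition that
\begin{equation}\label{growth}
\sup_{\xi\in\R}\frac{|W'(\xi)|}{(1+|\xi|)^q}<\infty\quad\text{for some $q$ with }(q-1)(3-2s)\le8 .
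\end{equation}
Then the solution of \eqref{loc} and every solution of \eqref{non} satisfy
\[
\sup_{0\le t\le T}\big(\|u^\eps-u\|+\|u^\eps-u\|_\eps+\|v^\eps-v\|\big)\le CR_s(\eps,\mu).
\]
Problem \eqref{non} has exactly one solution if $\mu>0$, and also for $\mu=0$ if $s\ge2$ and $W\in C^4$.
\end{theorem}

\begin{proof}
The last assertion is Lemma \ref{lem:non}. We verify \eqref{alt}. If $\mu\ge\eps$, its first alternative holds by Lemma \ref{lem:non}(a). Let $\mu<\eps$, so that $N\le\sqrt{2/\eps}$. By \eqref{reg} and the Cauchy--Schwarz inequality,
\[
\Lambda\le1+C\Big(\sum_{0<|k|\le N}|k|^{2-2s}\Big)^{1/2}\le C\begin{cases}1,&s>3/2,\\(1+|\log\eps|)^{1/2},&s=3/2,\\ \eps^{-(3-2s)/4},&s<3/2.\end{cases}
\]
For $s>3/2$ the second alternative is immediate. For $s\le3/2$ we may assume $q\ge2$ in \eqref{growth}, and then $\Lambda\Theta(\Lambda)\le C\Lambda^{q-1}\le C\eps^{-2}$.

By \eqref{reg}, $\|Q_NU\|_{L^\infty X^0}\le CN^{-s}\le CR_s$. Lemmas \ref{lem:stab} and \ref{lem:res} therefore give
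\[
E(t)^2\le CR_s^2+C\int_0^tE^2,
\]
and $E\le CR_s$ by Gronwall's lemma. We conclude with $U^\eps-U=(w,z)-Q_NU$, the bound $m_\eps(k)\le\gamma k^2$, and \eqref{split}.
\end{proof}

The case $s=2$ is \eqref{headline}. For convergence without a rate, neither extra regularity nor a growth condition is needed.

\begin{cor}[Data of finite energy]\label{cor}
Assume only \eqref{W} and $U_0\in X^0$. Then $\Err\to0$ as $\eps\to0$, uniformly over $\mu\in[0,\bar\mu]$ and over solutions of \eqref{non}.
\end{cor}

\begin{proof}
Keep $N$ fixed instead of using \eqref{NK}. As $\Lambda\le CN^{3/2}$, the second alternative in \eqref{alt} holds with $C_0=1$ for small $\eps$. Moreover $\|r\|_{H^1}\le C\eps^2N^4$. Lemma \ref{lem:stab}, \eqref{b1} and Gronwall's lemma give
\[
\limsup_{\eps\to0}\,\sup_\mu\Err\le C\sup_\mu\big(\|Q_NU\|_{L^\infty X^0}+\|Q_Ng\|_{L^\infty H^1}\big),
\]
with $C$ independent of $N$. By Lemma \ref{lem:loc}, the right hand side tends to zero as $N\to\infty$ if $U_0\in X^1$. Density and the uniform Lipschitz dependence extend this to $U_0\in X^0$.
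\end{proof}

We now show that $R_s$ is attained in every parameter regime, whatever the shape of the energy.

\begin{theorem}[Optimality]\label{opt}
Let $0<s\le4$, and let $W\in C^4$ satisfy \eqref{W}. There are $c,\eps_0>0$ such that for all $0<\eps\le\eps_0$ and $0\le\mu\le\bar\mu$ there exist smooth data with $\|U_0\|_{X^s}\le1$ for which \eqref{loc} and \eqref{non} are uniquely solvable and
\[
\Err\ge cR_s(\eps,\mu).
\]
\end{theorem}

\begin{proof}
We take $U_0=(0,k^{-s}\cos kx)$ with $k\in2\pi\mathbb N$ and $k\ge k_0$, where the large constant $k_0$ is fixed in Step 1. Hats denote the $k$-th Fourier coefficient. Put
\[
\kappa=W''(0),\quad\beta(\xi)=W'(\xi)-W'(0)-\kappa\xi,\quad\omega=k\sqrt{\gamma k^2+\kappa},\quad\tau=\frac T{1+\mu k^2}.
\]
For large $k_0$ we have $ck^2\le\omega\le Ck^2$. Also $\mu k^2\le T/\tau\le Ck^2$.

Step 1: The local solution. Since $\|W'(u)_x\|\le C\|u\|_{H^1}$, \eqref{lin} and Gronwall's lemma give $\|U\|_{X^0}\le Ck^{-s}$. By uniqueness, $u$ has period $2\pi/k$. Hence $\|u\|\le Ck^{-s-1}$ and $|\widehat{\beta(u)}|\le Ck^{-2s-2}$. Let $(p_1,p)$ solve
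\[
p_1'=-\omega p,\qquad p'=\omega p_1-\mu k^2p,\qquad(p_1,p)(0)=(0,1).
\]
This system is a contraction, and $e^{-2T}\le p_1^2+p^2\le1$ on $[0,\tau]$. The pair $(i\omega\hat u/k,\hat v)$ solves the same system with forcing $(0,ik\widehat{\beta(u)})$. Therefore
\begin{equation}\label{vp}
\big|\hat v-\tfrac12k^{-s}p\big|\le Ck^{-2s-1}.
\end{equation}

Fix a non-zero $\chi_0\in C_c^\infty((0,1),[0,1])$ and put $\chi(t)=\chi_0(t/\tau)$. Multiplying the equation for $p$ by $\chi^4p_1$ and integrating by parts gives
\[
\omega\int_0^\tau\chi^4p_1^2=\int_0^\tau\Big(\omega\chi^4p^2+\big(\mu k^2\chi^4-4\chi^3\chi'\big)p_1p\Big).
\]
By Young's inequality, $\int_0^\tau\chi^4p_1^2\le C\int_0^\tau\chi^2p^2$. Hence $\int_0^\tau\chi^2p^2\ge c\int_0^\tau\chi^4(p_1^2+p^2)\ge c\tau$. Set $\psi=\chi^2p$. By \eqref{vp} we can fix $k_0$ such that
\begin{equation}\label{low}
\Big|\int_0^\tau\hat v\psi\Big|\ge c\tau k^{-s}.
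\end{equation}
Since $p''+\mu k^2p'+\omega^2p=0$ and $|p'|\le Ck^2$, we also have
\begin{equation}\label{psi}
|\psi|\le1,\qquad|\psi'|\le Ck^2,\qquad|\psi''-\mu k^2\psi'+\omega^2\psi|\le Ck^2/\tau .
\end{equation}

Step 2: The non-local solution. Let $k_*=N$ if $s\le2$ and $k_*=K$ otherwise. Choose the smallest $k\in2\pi\mathbb N$ with $k\ge\max\{k_0,k_*\}$. Then $k\le Ck_*$ and $\eps k\le C$. If $\mu<\eps$, then $\|U_0\|_{X^2}\le k^2\le C/\eps$. We apply Lemma \ref{lem:non}(b) in this case and Lemma \ref{lem:non}(a) if $\mu\ge\eps$. It follows that $U^\eps$ exists and is unique, and that $|u^\eps|\le C$. By uniqueness $u^\eps$ has period $2\pi/k$, so Lemma \ref{lem:en} and \eqref{sym} give $\|u^\eps\|\le C/k$. Thus $\nu:=\widehat{\beta(u^\eps)}-\widehat{\beta(u)}$ satisfies
\begin{equation}\label{nu}
k|\nu|\le Ck\big(\|u^\eps\|+\|u\|\big)\|u^\eps-u\|\le C\Err .
\end{equation}

Step 3: Comparison. Let $\zeta=\hat v^\eps-\hat v$ and $\delta=k^2(\gamma k^2-m_\eps(k))$. By \eqref{sym}, $\delta\ge c\eps^2k^6$. In the sense of distributions,
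\[
\zeta''+\mu k^2\zeta'+\omega^2\zeta=\delta(\hat v+\zeta)+ik\nu' .
\]
We test with $\psi$ and use $|\zeta|\le\Err$, \eqref{low}, \eqref{psi} and \eqref{nu}. This gives $c\tau\delta k^{-s}\le C(k^2+\tau\delta)\Err$, and so
\[
\Err\ge ck_*^{-s}\min\Big\{1,\frac{\eps^2k_*^4}{1+\mu k_*^2}\Big\}.
\]
For $k_*=N$ we have $1+\mu N^2\le2\eps^2N^4$, so $\Err\ge cN^{-s}$. For $k_*=K$ we have $\mu K^2\le1$ and $\eps^2K^4\le1$, so $\Err\ge c\eps^2K^{4-s}$. In both cases this is the assertion.
\end{proof}

\begin{remark}[Saturation at second order]
The data in Theorem \ref{opt} depend on $\eps$ and $\mu$. For fixed data $U_0\neq0$ and fixed $\mu>0$ one still has $\liminf_{\eps\to0}\eps^{-2}\Err>0$. Indeed $u\not\equiv0$, so $\int_0^T\hat u(t,k)\psi(t)\,\mathrm dt\ne0$ for some $k\neq0$ and some $\psi\in C_c^\infty(0,T)$. For this mode, $\zeta=\hat v^\eps-\hat v$ solves
\[
\zeta'+\mu k^2\zeta-ikm_\eps(\hat u^\eps-\hat u)-ik\big(\widehat{W'(u^\eps)}-\widehat{W'(u)}\big)=-ik(\gamma k^2-m_\eps)\hat u .
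\]
Test this with $\psi$. As $u^\eps$ is uniformly bounded, the left side is $O(\Err)$. The right side is of exact order $\eps^2$ by \eqref{sym}. The same argument applies to $\mu=0$ if $W\in C^4$ and $U_0\in X^2$.
\end{remark}

\begin{remark}[Smaller state space]
Let $U_0\in X^2$, and let $W$ be any $C^4$ function on an open interval $I$, without the conditions \eqref{W}. Suppose that \eqref{loc} has a solution with $u$ taking values in a compact set $I_0\subset I$. Modify $W$ outside a neighbourhood of $I_0$ and add a constant, so that \eqref{W} holds. For the modified problem, Lemma \ref{lem:non}(b) and Theorem \ref{thm} give $\|u^\eps-u\|_{L^\infty}^2\le C\|u^\eps-u\|\le C\eps$. For small $\eps$, therefore, $U^\eps$ solves the original problem and satisfies \eqref{headline}. In contrast to \cite[Remark 3.9]{Gie}, nothing has to be assumed about the range of $u^\eps$.
\end{remark}

\begin{remark}[What remains open]
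Condition \eqref{growth} holds for every $s$ if $W'$ grows at most cubically. We do not know whether it can be dropped when $s\le3/2$ and $\mu<\eps$. Without it we have only Corollary \ref{cor} in that regime. Furthermore, for $\mu=0$ system \eqref{non} is quasilinear hyperbolic with a non-local source, and we claim existence only under the hypotheses of Lemma \ref{lem:non}(b). For rougher data, Theorem \ref{thm} covers all $\mu>0$, however small, and any inviscid solution that exists in our class.
\end{remark}

\end{document}
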